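\documentclass[review]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\biboptions{sort&compress}

\newenvironment{pf}[1][Proof.]{\noindent\textbf{#1 }\\ }{\hfill$\square$\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\begin{frontmatter}

\title{A Three-Ball Theorem for Hyperconvex Diversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant and Tupper proved that a diversity is injective, and so equal to its tight span, exactly when every compatible family of balls has a common point. Here we show that for a complete diversity the finite part of this condition follows from the case of three balls, one of them centred at a single point, and that this case need only hold approximately. A diversity is therefore injective if and only if it has this three-ball property and its balls form a compact family. The result is optimal: we determine exactly which numbers of balls and which sizes of centres give a sufficient test, and show that neither completeness nor compactness can be omitted. For metric spaces the corresponding number of balls is four, and we sharpen that theorem as well.
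\end{abstract}

\begin{keyword}
Diversity; Hyperconvex; Tight span; Injective hull; Ball intersection property
\end{keyword}

\end{frontmatter}

\section{Introduction}

Aronszajn and Panitchpakdi \cite{AP} characterised the injective metric spaces by an intersection property of balls, called hyperconvexity, and asked how the property depends on the number of balls. For finite families the answer is that four balls are enough and three are not. This was proved for real Banach spaces by Lindenstrauss \cite{Lin} and for all complete metric spaces by Miesch and Pav\'on \cite{MP}. Our aim is to settle the same question for the diversities of Bryant and Tupper \cite{BT}, and thereby to obtain their characterisation of injective diversities from the weakest possible hypothesis of this kind.

Recall that a {\em diversity} $(X,\delta)$ consists of a non-empty set $X$ and a real function $\delta$ on the set $\Pf(X)$ of its finite subsets, subject to two axioms:
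\begin{enumerate}
\item[(D1)] $\delta(A)\geq 0$, with equality exactly when $|A|\leq 1$.
\item[(D2)] $\delta(A\cup C)\leq \delta(A\cup E)+\delta(E\cup C)$ whenever $E\neq\emptyset$.
\end{enumerate}
Examples include the diameter of a set in a metric space and the length of the subtree spanned by a set in a tree. A {\em ball} in a diversity has a non-empty finite set $A$ as its centre:
\[
B(A,r)=\{z\in X:\delta(A\cup\{z\})\leq r\}.
\]
If the balls $B(A_i,r_i)$ have a common point then (D2) gives
\begin{equation}\label{eq:compatible}
\delta\Big(\bigcup_{i\in I}A_i\Big)\leq\sum_{i\in I}r_i
\end{equation}
for every non-empty finite set $I$ of indices. We call a family satisfying \eqref{eq:compatible} {\em compatible}. A diversity is {\em hyperconvex} if every compatible family has a common point. The main theorem of \cite{BT} is that the hyperconvex diversities are the injective ones, and that the tight span of a diversity is its injective envelope.

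We will show that it is enough to test compatible triples of the form
\[
B(A,r),\qquad B(C,s),\qquad B(\{x\},t).
\]
If a complete diversity has the property that every such triple meets, even if only after an arbitrarily small increase of the radii, then every finite compatible family meets (Theorem~\ref{thm:three}). It follows that a diversity is injective if and only if it passes this test and every family of balls with the finite intersection property has a common point (Theorem~\ref{thm:injective}). When closed bounded sets are compact, the test on three balls is by itself equivalent to injectivity.

No smaller test will do. Suppose that we test families of $n$ balls whose centres have at most $m_1,\ldots,m_n$ points, where $m_i=\infty$ means that no bound is imposed. We prove that the test is sufficient if and only if $n\geq 3$ and at least two of the $m_i$ are infinite (Theorem~\ref{thm:patterns}).

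The closest earlier result is the four-ball theorem of Miesch and Pav\'on \cite[Theorem 1.2]{MP}, which does not apply here. Compatibility in a diversity is not a condition on pairs, so there is no reason for pairwise intersecting balls to meet. Indeed Esp\'inola and Pi\c{a}tek \cite{EP} found a hyperconvex diversity whose induced metric already fails the intersection property for three balls. The proof in \cite{MP} rests on a binary intersection property for externally hyperconvex sets, and that in \cite{Lin} on averaging. We share with Lindenstrauss the plan of improving an approximate common point, but we do so by a different method. We replace two balls by one small ball inside both, chosen so that it still interacts correctly with all the others. It is the freedom to use sets as centres that brings the number of balls down from four to three.

Other work on hyperconvex diversities has dealt with fixed points \cite{EP}, the polyhedral structure of the tight span \cite{HM}, and tight spans which are trees \cite{BHMS}. We know of no earlier reduction of hyperconvexity for diversities to a bounded number of balls.\\

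The paper is organised as follows. In Section~\ref{sec:balls} we fix terminology and list the results of \cite{BT} that we use. In Section~\ref{sec:merging} we develop the merging construction. In Section~\ref{sec:three} we deduce the three-ball theorem, and with it stronger forms of the characterisation of injective diversities and of the minimality of finite tight spans. In Section~\ref{sec:optimal} we show that each hypothesis is needed. Finally, in Section~\ref{sec:diameter} we return to metric spaces and show that in the four-ball theorem two of the balls may be assumed to have equal radii and nearly equal centres.

\section{Balls in a diversity}\label{sec:balls}

We begin with notation. Inside $\delta$ we use commas for unions and omit the braces around single points, so that $\delta(A,C,x)$ means $\delta(A\cup C\cup\{x\})$. By \cite[Proposition 2.1]{BT}, $\delta$ is monotone, $d(x,y)=\delta(x,y)$ is a metric, and
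\begin{equation}\label{eq:overlap}
\delta(A,C)\leq\delta(A)+\delta(C)\qquad\mbox{if }A\cap C\neq\emptyset.
\end{equation}
In particular
\begin{equation}\label{eq:lip}
\delta(A,x)\leq\delta(A,y)+d(x,y).
\end{equation}
Words such as complete, compact and proper (closed bounded sets are compact) refer to the {\em induced metric} $d$. Balls are bounded, and they are closed by \eqref{eq:lip}. A family of balls is always understood as an indexed family of centres and radii.

\begin{defn}
Let $(X,\delta)$ be a diversity.
\begin{enumerate}
\item A {\em pattern} is a tuple $\bm=(m_1,\ldots,m_n)$ with entries in $\{1,2,\ldots,\infty\}$. We say that $X$ is {\em $\bm$-hyperconvex} if every compatible family $B(A_1,r_1),\ldots,B(A_n,r_n)$ with $|A_i|\leq m_i$ has a common point. It is {\em almost $\bm$-hyperconvex} if, for every such family and every $\eps>0$, the balls $B(A_i,r_i+\eps)$ have a common point.
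\item When all $n$ entries are $\infty$ we write {\em (almost) $n$-hyperconvex}. We say that $X$ is {\em finitely hyperconvex} if it is $n$-hyperconvex for all $n$.
\item $X$ has the {\em three-ball property} if it is $(\infty,\infty,1)$-hyperconvex, and the {\em approximate three-ball property} if it is almost $(\infty,\infty,1)$-hyperconvex.
\item $X$ is {\em ball-compact} if every family of balls with the finite intersection property has a common point.
\end{enumerate}
\end{defn}

A finite compatible family stays compatible when we add a ball $B(\{x\},t)$ with $t$ large. Deleting entries from a pattern therefore gives a weaker property.

In \cite{BT} hyperconvexity is stated for families having one ball for each finite subset of $X$. This is equivalent to the definition above. Given a compatible family $B(A_i,r_i)$ with a member $B(A_1,r_1)$, put $r(A)=\inf\{r_i:A_i=A\}$ if $A$ occurs as a centre, and $r(A)=\delta(A,A_1)+r_1$ otherwise. By \eqref{eq:overlap} the family $B(A,r(A))$ is compatible, and any common point of it lies in all the original balls.

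\begin{prop}\label{prop:compact}
Let $(X,\delta)$ be a diversity.
\begin{enumerate}
\item $X$ is hyperconvex if and only if it is finitely hyperconvex and ball-compact.
\item If $X$ is proper then it is ball-compact, and if it is ball-compact then it is complete.
\end{enumerate}
\end{prop}
\begin{pf}
1. A family with the finite intersection property is compatible, and in a finitely hyperconvex diversity the converse holds.\\
2. In a proper diversity the balls are compact. If $(x_n)$ is a Cauchy sequence and $\eps_n=\sup_{k\geq n}d(x_n,x_k)$, then the balls $B(\{x_n\},\eps_n)$ have the finite intersection property, and a common point is a limit of $(x_n)$.
\end{pf}

A map $\phi:(Y,\delta_Y)\to(X,\delta)$ is {\em non-expansive} if $\delta(\phi(A))\leq\delta_Y(A)$ for all finite $A$, and an {\em embedding} if equality always holds. The diversity $X$ is {\em injective} if every non-expansive map $Y\to X$ extends non-expansively along every embedding $Y\to Z$.

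For a diversity $(Y,\delta)$ let $P_Y$ be the set of functions $f:\Pf(Y)\to\R$ with $f(\emptyset)=0$ and $\sum_j f(A_j)\geq\delta(\bigcup_jA_j)$ for all finite collections $\{A_j\}$. The {\em tight span} $T_Y$ is the set of pointwise minimal elements of $P_Y$. It carries a diversity $\delta_T$, for which we need only the following facts.

\begin{thm}[Bryant and Tupper \cite{BT}]\label{thm:BT}
Let $(Y,\delta)$ be a diversity.
\begin{enumerate}
\item Every $f\in T_Y$ is subadditive. The formula $\kappa(y)(A)=\delta(A,y)$ defines an embedding $\kappa:Y\to T_Y$, and $\delta_T(\kappa(A),f)=f(A)$.
\item For each non-empty finite $F\subseteq T_Y$ there is a subadditive function $\Phi_F$ on $\Pf(Y)$ such that
\[
\delta_T(F,g)=\sup_{A\in\Pf(Y)}\{g(A)-\Phi_F(A)\}\qquad\mbox{for all }g\in T_Y\setminus F.
\]
The induced metric of $T_Y$ is $\sup_A|f(A)-g(A)|$.
\item $Y$ is injective if and only if it is hyperconvex, and this holds if and only if $\kappa$ is onto. The tight span $T_Y$ is always hyperconvex.
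\item If $\psi$ is a non-expansive map defined on $T_Y$ and $\psi\circ\kappa$ is an embedding, then $\psi$ is an embedding.
\end{enumerate}
\end{thm}

In the numbering of \cite{BT}, part 1 is in Proposition 2.4 and Theorem 2.8, part 2 in Lemmas 2.6 and 3.5, part 3 in Theorems 3.3 and 3.6 and Corollary 3.9, and part 4 is Lemma 3.7.

\section{Merging balls}\label{sec:merging}

Throughout this section $(X,\delta)$ has the three-ball property and $w$ is a fixed point of $X$. We consider balls that contain $w$, and give a condition under which all of their radii can be decreased at once without losing a common point. Completeness is not needed.

\begin{defn}
A {\em system} is a non-empty finite family of balls $B(A_i,s_i)$, $i\in I$, such that
\begin{enumerate}
\item[(S1)] $\delta(A_i,w)\leq s_i$ and $\delta(A_i)<s_i$ for all $i$;
\item[(S2)] $\delta(A_i,A_j,w)<s_i+s_j$ for all $i\neq j$.
\end{enumerate}
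A subset $J\subseteq I$ is {\em mergeable} if $|J|=1$, or if $|J|=2$ and all centres of the system are single points. A finite set $P$ is {\em inner for $J$} if $w\in P$ and $\delta(A_j,P)\leq s_j$ for all $j\in J$.
\end{defn}

Fix a system. As it is finite, there is $\tau>0$ such that
\begin{equation}\label{eq:margin}
\delta(A_i)\leq s_i-\tau\qquad\mbox{and}\qquad\delta(A_i,A_j,w)\leq s_i+s_j-2\tau
\end{equation}
for all $i$ and all $j\neq i$. By \eqref{eq:overlap} we then have, for $i\neq j$,
\begin{equation}\label{eq:marginP}
\delta(A_i,A_j,P)\leq s_i+s_j-\tau\qquad\mbox{whenever $w\in P$ and $\delta(P)\leq\tau$.}
\end{equation}

We first show that a small inner set lies in a small ball which is contained in the balls indexed by $J$.

\begin{lem}\label{lem:centre}
Let $J$ be mergeable, let $P$ be inner for $J$, and suppose that $\delta(P)\leq\rho\leq\tau$. Then there is $y\in X$ such that
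\[
\delta(P,y)\leq\rho\qquad\mbox{and}\qquad\delta(A_j,y)\leq s_j-\rho\quad\mbox{for all }j\in J.
\]
\end{lem}
\begin{pf}
Consider the balls $B(P,\rho)$ and $B(A_j,s_j-\rho)$, $j\in J$. We have $\delta(P)\leq\rho$, $\delta(A_j)\leq s_j-\rho$ by \eqref{eq:margin}, and $\delta(P,A_j)\leq\rho+(s_j-\rho)$ since $P$ is inner. If $J=\{i,j\}$ with $i\neq j$ then \eqref{eq:margin} and \eqref{eq:marginP} also give
\begin{align*}
\delta(A_i,A_j)&\leq(s_i-\rho)+(s_j-\rho),\\
\delta(P,A_i,A_j)&\leq\rho+(s_i-\rho)+(s_j-\rho).
\end{align*}
Hence the family is compatible. It consists of two balls, or of three balls one of which is centred at a point, so it has a common point $y$.
\end{pf}

The ball $B(\{y\},\rho)$ need not satisfy (S2) with the remaining balls of the system. To ensure that it does, we enlarge $P$ beforehand by a point lying strictly inside each of them.

\begin{lem}\label{lem:enlarge}
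Let $J$ be mergeable, let $k\in I\setminus J$, let $P$ be inner for $J$, and suppose that $\delta(P)<\rho\leq\tau$. Put $\eta=\rho-\delta(P)$. Then there is $p\in X$ such that $P\cup\{p\}$ is inner for $J$,
\[
\delta(P,p)\leq\rho\qquad\mbox{and}\qquad\delta(A_k,p)\leq s_k-\eta.
\]
\end{lem}
\begin{pf}
Note that $0<\eta\leq\tau$, so that $\delta(A_k)\leq s_k-\eta$.

{\em Case 1.} $J=\{i\}$. Consider the balls
\[
B(A_i\cup P,s_i),\qquad B(A_k,s_k-\eta),\qquad B(\{w\},\eta).
\]
Each satisfies \eqref{eq:compatible} on its own. We have $\delta(A_i,P,A_k)\leq s_i+(s_k-\eta)$ by \eqref{eq:marginP}, and $\delta(A_k,w)\leq(s_k-\eta)+\eta$ by (S1). The two remaining inequalities follow because $w\in P$. Hence the balls have a common point $p$. It has the required properties, since $\delta(P,p)\leq\delta(P)+d(w,p)\leq\rho$.

{\em Case 2.} $J=\{i,j\}$ with $i\neq j$. Apply Case 1 to $\{i\}$, and call the resulting point $q$. Then apply Lemma~\ref{lem:centre} to $\{i\}$ and $P\cup\{q\}$, obtaining a point $y$. With $Q=P\cup\{q,y\}$ we have
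\begin{equation}\label{eq:Q}
\delta(Q)\leq\rho,\qquad\delta(A_i,y)\leq s_i-\rho,\qquad\delta(A_k,q)\leq s_k-\eta.
\end{equation}
Now consider the balls
\[
B(Q,\rho),\qquad B(A_j\cup P,s_j),\qquad B(A_k,s_k-\eta).
\]
Again each satisfies \eqref{eq:compatible} on its own. By \eqref{eq:marginP}, and by \eqref{eq:overlap} and \eqref{eq:Q},
\begin{align*}
\delta(A_j,P,A_k)&\leq s_j+(s_k-\eta),\\
\delta(Q,A_k)&\leq\delta(Q)+\delta(A_k,q)\leq\rho+(s_k-\eta).
\end{align*}
The two remaining inequalities follow from \eqref{eq:overlap}, because $Q$ meets $A_j\cup P$. Since $J$ is mergeable, $A_k$ is a single point, and so the balls have a common point $p$. Then $\delta(A_j,P,p)\leq s_j$, $\delta(A_k,p)\leq s_k-\eta$ and $\delta(P,p)\leq\delta(Q,p)\leq\rho$. Finally
\[
\delta(A_i,P,p)\leq\delta(A_i,y)+\delta(Q,p)\leq(s_i-\rho)+\rho=s_i,
\]
so $P\cup\{p\}$ is inner for $J$.
\end{pf}

\begin{lem}\label{lem:merge}
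Let $J$ be mergeable. Then there is $y\in X$ such that
\begin{enumerate}
\item the ball $B(\{y\},\tau)$ and the balls $B(A_k,s_k)$, $k\in I\setminus J$, form a system;
\item $\delta(A_j,z)-s_j\leq d(y,z)-\tau$ for all $j\in J$ and $z\in X$.
\end{enumerate}
\end{lem}
\begin{pf}
The set $\{w\}$ is inner for $J$ and has diversity zero. Apply Lemma~\ref{lem:enlarge} once for each $k\in I\setminus J$, using a strictly increasing sequence of values of $\rho$ in $(0,\tau]$. We obtain a set $P$, inner for $J$, such that $\delta(P)\leq\tau$ and such that for each $k\in I\setminus J$ there is $p_k\in P$ with $\delta(A_k,p_k)<s_k$. Let $y$ be given by Lemma~\ref{lem:centre} with $\rho=\tau$.

1. The new ball satisfies (S1), as $d(y,w)\leq\delta(P,y)\leq\tau$ and $\delta(\{y\})=0<\tau$. For $k\in I\setminus J$, \eqref{eq:overlap} gives
\[
\delta(A_k,y,w)\leq\delta(A_k,p_k)+\delta(P,y)<s_k+\tau,
\]
which is (S2).

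2. By \eqref{eq:lip}, $\delta(A_j,z)\leq\delta(A_j,y)+d(y,z)\leq s_j-\tau+d(y,z)$.
\end{pf}

\begin{prop}\label{prop:descent}
For every system $B(A_i,s_i)$, $i\in I$, there is $z\in X$ such that $\delta(A_i,z)<s_i$ for all $i\in I$.
\end{prop}
\begin{pf}
Associate to a system the function $z\mapsto\max_i\{\delta(A_i,z)-s_i\}$. Lemma~\ref{lem:merge} replaces a system by a new one whose function is pointwise at least as large. We apply it repeatedly, choosing $\tau$ afresh each time. First take $J=\{i\}$ for each $i$ in turn, so that all centres become single points. Every pair of indices is now mergeable, and we merge pairs until a single ball $B(\{y\},s)$ remains, with $s>0$. The function of this last system is negative at $y$. Hence so is the function of the original system.
\end{pf}

\section{The three-ball theorem and the injective envelope}\label{sec:three}

We now apply Proposition~\ref{prop:descent} at a point $w$ which comes as close as possible to lying in a given family of balls. A standard ultrapower construction provides such a point, and at the same time turns the approximate three-ball property into the exact one.

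\begin{lem}\label{lem:ultra}
Suppose that $(X,\delta)$ has the approximate three-ball property. Then $X$ embeds in a diversity $(X^*,\delta)$ such that
\begin{enumerate}
\item $X^*$ has the three-ball property;
\item for any non-empty finite sets $A_1,\ldots,A_n\subseteq X$ and reals $r_1,\ldots,r_n$, the function $e(z)=\max_i\{\delta(A_i,z)-r_i\}$ attains a minimum on $X^*$, and this minimum equals $\inf_Xe$.
\end{enumerate}
\end{lem}
\begin{pf}
Fix a non-principal ultrafilter $\sU$ on $\mathbb{N}$. Let $X^*$ be the set of bounded sequences in $X$, with $(x_k)$ and $(y_k)$ identified when $\lim_\sU d(x_k,y_k)=0$. For $x^1,\ldots,x^l\in X^*$ put
\[
\delta(x^1,\ldots,x^l)=\lim_\sU\delta(x^1_k,\ldots,x^l_k).
\]
By \eqref{eq:lip} this is finite and depends only on the set $\{x^1,\ldots,x^l\}\subseteq X^*$. Axiom (D2) passes to the limit, (D1) holds by monotonicity and the identification made, and the constant sequences form a copy of $X$.

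1. Let $B(A_i,r_i)$, $i=1,2,3$, be a compatible family in $X^*$ with $|A_3|=1$. Choose a representing sequence for each point of the centres, and let $A_{i,k}\subseteq X$ be the set of $k$th terms for $A_i$. Let $\eps_k\geq 0$ be the least number for which the balls $B(A_{i,k},r_i+\eps_k)$ are compatible. The sequence $(\eps_k)$ is bounded and $\lim_\sU\eps_k=0$. Choose $z_k\in X$ with $\delta(A_{i,k},z_k)\leq r_i+\eps_k+1/k$ for $i=1,2,3$. Then $(z_k)$ is bounded and represents a common point.

2. If $z\in X^*$ is represented by $(z_k)$ then $e(z)=\lim_\sU e(z_k)\geq\inf_Xe$. A minimising sequence for $e$ in $X$ is bounded, and so represents a point at which equality holds.
\end{pf}

\begin{thm}\label{thm:three}
Let $(X,\delta)$ be a diversity with the approximate three-ball property.
\begin{enumerate}
\item $X$ is almost $n$-hyperconvex for every $n$.
\item If $X$ is complete then it is finitely hyperconvex.
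\end{enumerate}
\end{thm}
\begin{pf}
1. Let $B(A_1,r_1),\ldots,B(A_n,r_n)$ be compatible. For non-empty $S\subseteq\{1,\ldots,n\}$ write $A_S=\bigcup_{i\in S}A_i$ and $r_S=\sum_{i\in S}r_i$, and define
\[
e(z)=\max_S\{\delta(A_S,z)-r_S\},\qquad\theta=\inf_Xe.
\]
It is enough to show that $\theta\leq 0$. Suppose that $\theta>0$. By Lemma~\ref{lem:ultra}, $\theta$ is the minimum of $e$ on $X^*$, and is attained at some $w\in X^*$.

We claim that the balls $B(A_S,r_S+\theta)$ form a system in $X^*$ with respect to $w$. Condition (S1) holds because $e(w)=\theta$ and $\delta(A_S)\leq r_S$. For (S2), the radii $r_i$ are non-negative, so that
\[
\delta(A_S,A_{S'},w)\leq r_{S\cup S'}+\theta<(r_S+\theta)+(r_{S'}+\theta).
\]
Proposition~\ref{prop:descent} now gives $z\in X^*$ with $e(z)<\theta$, a contradiction.

2. We use the iteration of Aronszajn and Panitchpakdi \cite{AP}. By part 1 there is $z_0$ with $\delta(A_i,z_0)\leq r_i+1$ for all $i$. Suppose that $\delta(A_i,z_k)\leq r_i+2^{-k}$ for all $i$. Then $\delta(A_S,z_k)\leq r_S+n2^{-k}$ for all $S$, so the family stays compatible when $B(\{z_k\},n2^{-k})$ is added. By part 1 there is $z_{k+1}$ with
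\[
\delta(A_i,z_{k+1})\leq r_i+2^{-k-1}\mbox{ for all }i,\qquad d(z_k,z_{k+1})\leq(n+1)2^{-k}.
\]
The sequence $(z_k)$ is Cauchy, and its limit lies in every $B(A_i,r_i)$.
\end{pf}

The use of all the unions $A_S$ in part 1 is what makes (S2) available. The $n$ original balls, enlarged just enough to meet, need not form a system.

Our main result strengthens \cite[Theorem 3.3 and Corollary 3.9]{BT}, where the hypothesis concerns all compatible families.

\begin{thm}\label{thm:injective}
For a diversity $(X,\delta)$ the following are equivalent:
\begin{enumerate}
\item $X$ is injective;
\item the embedding of $X$ in its tight span is onto;
\item $X$ is ball-compact and has the approximate three-ball property.
\end{enumerate}
In particular, a proper diversity is injective if and only if it has the approximate three-ball property.
\end{thm}
\begin{pf}
By Theorem~\ref{thm:BT}, parts 1 and 2 are each equivalent to hyperconvexity, which implies part 3. If part 3 holds then $X$ is complete by Proposition~\ref{prop:compact}, hence finitely hyperconvex by Theorem~\ref{thm:three}, and hence hyperconvex by Proposition~\ref{prop:compact} again. The last statement follows because proper diversities are ball-compact.
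\end{pf}

Without ball-compactness, the three-ball property still corresponds exactly to an extension property. Results of this type for Banach spaces and metric spaces are due to Lindenstrauss \cite{Lin} and to Esp\'inola and L\'opez \cite{EL}.

\begin{thm}\label{thm:envelope}
For a complete diversity $(X,\delta)$ the following are equivalent:
\begin{enumerate}
\item $X$ has the approximate three-ball property;
\item for every finite diversity $Y$, every embedding $\pi$ of $Y$ in an arbitrary diversity $Z$, and every non-expansive $\phi:Y\to X$, there is a non-expansive $\psi:Z\to X$ with $\phi=\psi\circ\pi$;
\item for every embedding $\phi$ of a finite diversity $Y$ in $X$ there is an embedding $\psi:T_Y\to X$ with $\phi=\psi\circ\kappa$.
\end{enumerate}
\end{thm}
\begin{pf}
Assume part 1, so that $X$ is finitely hyperconvex. As $T_Y$ is injective, $\kappa$ extends along $\pi$ to a non-expansive map $Z\to T_Y$. It therefore suffices to prove part 2 when $Z=T_Y$ and $\pi=\kappa$.

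Suppose that $\psi$ is defined and non-expansive on a finite set $F\supseteq\kappa(Y)$, and let $f\in T_Y\setminus F$. The balls $B(\psi(G),\delta_T(G,f))$, for non-empty $G\subseteq F$, are compatible, since
\[
\delta\Big(\bigcup_j\psi(G_j)\Big)\leq\delta_T\Big(\bigcup_jG_j\Big)\leq\sum_j\delta_T(G_j,f).
\]
Taking $\psi(f)$ to be a common point extends $\psi$ non-expansively. By part 2 of Theorem~\ref{thm:BT}, $T_Y$ is isometric to a subset of a finite-dimensional normed space, so it is separable. Starting from $\phi\circ\kappa^{-1}$ we may thus define $\psi$ on a countable dense set, one point at a time. As $X$ is complete, $\psi$ extends continuously to $T_Y$, and the extension is non-expansive by \eqref{eq:lip}.

Part 2 implies part 3 by part 4 of Theorem~\ref{thm:BT}. If part 3 holds, take a finite compatible family in $X$ and let $Y$ be the union of its centres. The corresponding balls in $T_Y$ have a common point, whose image under $\psi$ is a common point in $X$. This gives part 1.
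\end{pf}

For finite $Y$, this extends the minimality of the tight span \cite[Theorem 3.8]{BT} from injective diversities to all complete diversities with the approximate three-ball property.

\section{Optimality of the three-ball theorem}\label{sec:optimal}

In this section we show that the hypotheses of Theorems~\ref{thm:three} and~\ref{thm:injective} cannot be weakened. We start with the number of balls and the sizes of their centres.\\

\noindent{\bf Example 1.} {\em A proper diversity which is $2$-hyperconvex but not hyperconvex.}

Let $X=\{x\in\R^3:x_1+x_2+x_3=0\}$ with the maximum norm, so that $X$ is the hexagonal plane, and let $\delta(A)=\diam(A)$. Let $B(A,r)$ and $B(C,s)$ be compatible. Their intersection is the set of $z\in X$ with $l_i\leq z_i\leq u_i$ for all $i$, where
\[
l_i=\max_{a\in A,\,c\in C}\max\{a_i-r,\,c_i-s\},\qquad u_i=\min_{a\in A,\,c\in C}\min\{a_i+r,\,c_i+s\}.
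\]
Compatibility gives $l_i\leq u_i$. Two of the three numbers $l_i$ are attained in the same centre, say $l_1=a_1-r$ and $l_2=a_2'-r$ with $a,a'\in A$. As $\diam(A)\leq r$ we have $l_2\leq a_2$, and also $l_3\leq u_3\leq a_3+r$. Hence $l_1+l_2+l_3\leq a_1+a_2+a_3=0$. By symmetry $u_1+u_2+u_3\geq 0$, so the two balls meet.

On the other hand, the balls of radius $3/2$ centred at $(2,-1,-1)$, $(-1,2,-1)$ and $(-1,-1,2)$ are compatible, and a common point would have all three coordinates at least $1/2$. \hfill$\square$\\

In a tree we write $\conv(A)$ for the smallest subtree containing $A$ and $\delta_t(A)$ for its length. We use the Helly property of trees: finitely many connected subsets which meet pairwise have a common point.\\

\noindent{\bf Example 2.} {\em For each $m\geq 1$, a compact diversity which is $(\infty,m,\ldots,m)$-hyperconvex for any number of entries $m$, but is not $2$-hyperconvex.}

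Put $k=m+1$. Let $X$ be the metric tree with a central edge $[u,v]$ and $k$ further edges at each of $u$ and $v$, all edges having length one. Call the $2k$ components of $X\setminus[u,v]$ {\em legs}. For a leg $e$ let $\delta_e(A)$ be the length of $\conv(A)\setminus e$, and put
\[
\delta(A)=\max_e\delta_e(A).
\]
For $E\neq\emptyset$ we have $\conv(A\cup C)\subseteq\conv(A\cup E)\cup\conv(E\cup C)$, so each $\delta_e$ satisfies (D2), and hence so does $\delta$. If $A$ misses some leg then $\delta(A)=\delta_t(A)$. This applies whenever $|A|\leq m+1$, so $\delta$ is a diversity which induces the tree metric. If $z\in B(A,r)$ then $\conv(A\cup\{z\})\subseteq B(A,r)$. Balls are therefore closed subtrees.

Let $A$ and $C$ be the sets of leaves adjacent to $u$ and to $v$ respectively. Then $\delta(A)=\delta(C)=k$ and $\delta(A,C)=2k$, so $B(A,k)$ and $B(C,k)$ are compatible. Since $k\geq 2$, every set $A\cup\{z\}$ misses a leg, so $B(A,k)=\conv(A)$. Likewise $B(C,k)=\conv(C)$. These sets are disjoint, so $X$ is not $2$-hyperconvex.

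By the Helly property it remains to show that compatible balls $B(A,r)$ and $B(C,s)$ meet whenever $|C|\leq m$. Suppose that they do not, and let $[p,q]$ be the shortest segment from $B(A,r)$ to $B(C,s)$. Then $\delta(A,q)>r$, and $\delta_t(C,q)=\delta(C,q)=s$ by continuity. The subtrees $\conv(A\cup\{q\})$ and $\conv(C\cup\{q\})$ lie in $\conv(A\cup C)$ and share only the point $q$.
\begin{itemize}
\item {\em Case 1.} $A\cup C$ misses a leg. Then
\[
\delta(A,C)=\delta_t(A,C)\geq\delta_t(A,q)+\delta_t(C,q)>r+s.
\]
\item {\em Case 2.} $A\cup C$ meets every leg. As $|C|<k$, the set $A$ meets a leg at $u$ and a leg at $v$, so $[u,v]\subseteq B(A,r)$. The connected set $(p,q]\cup B(C,s)$ is disjoint from $B(A,r)$, and so lies in a single leg $e$. Then $\delta_e(A,q)=\delta_e(A,p)\leq r$, so $\delta_{e'}(A,q)>r$ for some leg $e'\neq e$. Hence
\[
\delta(A,C)\geq\delta_{e'}(A,C)\geq\delta_{e'}(A,q)+\delta_t(C,q)>r+s.
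\]
\end{itemize}
Both cases contradict compatibility. \hfill$\square$\\

\begin{thm}\label{thm:patterns}
For a pattern $\bm=(m_1,\ldots,m_n)$ the following are equivalent:
\begin{enumerate}
\item every complete, almost $\bm$-hyperconvex diversity is finitely hyperconvex;
\item every proper, $\bm$-hyperconvex diversity is injective;
\item $n\geq 3$ and at least two entries of $\bm$ are $\infty$.
\end{enumerate}
\end{thm}
\begin{pf}
Under part 3, an almost $\bm$-hyperconvex diversity has the approximate three-ball property, so part 1 follows from Theorem~\ref{thm:three}. Part 1 implies part 2 by Proposition~\ref{prop:compact} and Theorem~\ref{thm:BT}. If part 3 fails then so does part 2, by Example 1 when $n\leq 2$ and by Example 2 when at most one entry is infinite.
\end{pf}

We next show that without completeness no number of balls suffices for the exact conclusion of Theorem~\ref{thm:three}. The example uses the diversity $|A|-1$, whose tight span was also used in \cite{EP}.\\

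\noindent{\bf Example 3.} {\em For each $n\geq 2$, a diversity which is $n$-hyperconvex but not $(n+1)$-hyperconvex.}

Let $N=n+1$, let $Y=\{1,\ldots,N\}$, and put $\delta(A)=|A|-1$ for non-empty $A\subseteq Y$. Let $c=1-1/N$ and $f(A)=c|A|$. Then $f\in P_Y$, since $f$ is additive and $c|A|\geq|A|-1$. For $i\in Y$ and $0<\eps\leq 1/N$, obtain $f_i$ from $f$ by adding $\eps$ to the value at $\{i\}$ and subtracting $\eps$ from the value at $Y\setminus\{i\}$.

We check that $f_i\in P_Y$. Only collections containing $Y\setminus\{i\}$ are in question, and $f_i(Y\setminus\{i\})=N-2+1/N-\eps$. This is at least $N-2$, which deals with collections having union $Y\setminus\{i\}$. If the union is $Y$, then the collection also has a member $A\ni i$. For it $f_i(A)\geq c+\eps$, and the sum is at least $N-1$. Moreover $f$ and $f_i$ are minimal in $P_Y$, because their values on any two complementary sets add up to $\delta(Y)$. Hence $f,f_i\in T_Y$.

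Let $X=T_Y\setminus\{f\}$, which contains $\kappa(Y)$. The $N$ balls $B(\{\kappa(i)\},c)$ are compatible, as they contain $f$ in $T_Y$. Any common point $g\in T_Y$ has $g(\{i\})\leq c$ for all $i$, so that $g\leq f$ by subadditivity, and $g=f$ by minimality. Thus $X$ is not $N$-hyperconvex.

Now take $n$ compatible balls with centres in $X$. They have a common point in $T_Y$, and we may suppose that this point is $f$. Let $B(F,r)$ be one of the balls. Then $r>0$, since $f\notin F$. By part 2 of Theorem~\ref{thm:BT} we have $f(A)-\Phi_F(A)\leq r$ for all $A$. If equality held at two different singletons $\{i\}$ and $\{j\}$, the additivity of $f$ and subadditivity of $\Phi_F$ would give $f(\{i,j\})-\Phi_F(\{i,j\})\geq 2r$, which is impossible. As $n<N$, there is therefore an $i$ such that the inequality at $\{i\}$ is strict for all $n$ balls. For small $\eps$ the point $f_i\in X$ lies in all of them. \hfill$\square$\\

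Ball-compactness cannot be omitted from Theorem~\ref{thm:injective}, or restricted to families of bounded cardinality, for the same reason as in metric spaces. Given an infinite cardinal $\lambda$ and a set $\Gamma$ with $|\Gamma|>\lambda$, take the diameter diversity on the Banach space of bounded functions on $\Gamma$ whose support has size at most $\lambda$. Any compatible family of at most $\lambda$ balls has a common point, which can be chosen one coordinate at a time, while the balls of radius $1/2$ about the unit vectors have none.

Our last example shows that ball-compactness cannot be restricted to balls centred at points either. It builds on the position of $c_0$ in $\ell_\infty$, discussed in \cite[Section 2]{MP}.\\

\noindent{\bf Example 4.} {\em A finitely hyperconvex diversity which has a hyperconvex induced metric but is not injective.}

Let $(X,d)$ be obtained from $\ell_\infty$ by attaching two unit segments $[0,a]$ and $[0,b]$ at the origin. This is a one-point gluing of hyperconvex metric spaces, and so is hyperconvex (see \cite{Mie}). Let $h_1$ and $h_2$ be the distance from $0$ on the two segments, let $h_3$ be the distance from $c_0$ on $\ell_\infty$, and let each function vanish elsewhere. Let $R$ be the tree made of three rays with a common origin. Define $\pi:X\to R$ by sending $x$ to height $h_k(x)$ on ray $k$ if $h_k(x)>0$, and to the origin if there is no such $k$. Then $\pi$ is $1$-Lipschitz, so
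\[
\delta(A)=\max\{\diam(A),\,\delta_t(\pi(A))\}
\]
is a diversity which induces $d$.

The ball $B(\{a,b\},2)$ meets $\ell_\infty$ in the unit ball of $c_0$. Together with the balls of radius $1/2$ about the unit vectors of $\ell_\infty$, it forms a family which has the finite intersection property and no common point. So $X$ is not injective.

Let $B(A_i,r_i)$ be a finite compatible family, and put
\begin{align*}
K&=\{z\in X:d(a',z)\leq r_j\mbox{ for all $j$ and all }a'\in A_j\},\\
L_i&=\{u\in R:\delta_t(\pi(A_i),u)\leq r_i\}.
\end{align*}
We need $z\in K$ with $\pi(z)\in\bigcap_iL_i$. As $(X,d)$ is hyperconvex, $K$ is non-empty and connected. The sets $L_i$ are subtrees with a common point, because $(R,\delta_t)$ is hyperconvex \cite[Lemma 5.4 and Theorem 5.5]{BT}. By the Helly property it suffices to show that $\pi(K)$ meets each $L_i$.

Take $z\in K$ and suppose that $\pi(z)\notin L_i$. Then $\delta_t(\pi(A_i),\pi(z))>r_i\geq\diam(A_i\cup\{z\})$, so these points of $R$ do not lie on a segment. Hence $h_k(z)>0$ for some $k$, and $\pi(A_i)$ meets both of the other rays away from the origin. Let $\beta$ be the sum of its greatest heights on those two rays, and put $h=r_i-\beta\geq 0$. The point $u$ at height $h$ on ray $k$ lies in $L_i$, and $h_k(z)>h$. Compatibility gives $\beta+h_k(a')\leq r_i+r_j$ for $a'\in A_j$, that is,
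\begin{equation}\label{eq:height}
h_k(a')-r_j\leq h\qquad\mbox{for all $j$ and all }a'\in A_j.
\end{equation}
We claim that $K$ contains a point $z'$ with $h_k(z')\leq h$. We may assume that $h_k>0$ on $K$. If $k\in\{1,2\}$, then $K$ is an interval in the corresponding segment, and its lowest point has height $h_k(a')-r_j$ for some $j$ and $a'\in A_j$. If $k=3$, then $K$ is a product of intervals in $\ell_\infty$, and we choose each coordinate of $z'$ as close to $0$ as possible. Since $h_3(x)=\limsup_n|x_n|$, this gives $h_3(z')\leq\max\{0,\max_{j,a'}(h_3(a')-r_j)\}$. In both cases the claim follows from \eqref{eq:height}. The connected set $\pi(K)$ contains $\pi(z)$ and $\pi(z')$, and so contains $u$. \hfill$\square$

\section{Balls in the diameter diversity}\label{sec:diameter}

For a metric space $(X,d)$ with its diameter diversity, a non-empty ball $B(A,r)$ is the intersection of the metric balls $B(a,r)$, $a\in A$. Hence the diversity is finitely hyperconvex exactly when the metric space is, meaning that every finite family of metric balls with $d(x_i,x_j)\leq r_i+r_j$ has a common point. In this section we call such families compatible. The space $\ell_1^3$ has the intersection property for three metric balls but not for four (see \cite{MP}). This is consistent with Theorem~\ref{thm:three}, since the three-ball property allows larger centres.

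We show that for diameter diversities one centre with two points is all that is needed, and that these points may be taken close together. We use the following result.

\begin{thm}[{Miesch and Pav\'on \cite[Theorems 1.1 and 1.2]{MP}}]\label{thm:MP}
Let $(X,d)$ be a complete metric space. Suppose that any four compatible balls have a common point after their radii are increased by any $\eps>0$. Then $X$ is finitely hyperconvex.
\end{thm}

\begin{thm}\label{thm:metric}
Let $(X,d)$ be a complete metric space and let $0<\lambda\leq 1$. Suppose that four compatible balls $B(x_i,r_i)$ have a common point whenever
\[
r_1=r_2\qquad\mbox{and}\qquad d(x_1,x_2)\leq\lambda r_1.
\]
Then $X$ is finitely hyperconvex.
\end{thm}
\begin{pf}
Taking $x_1=x_2$ shows that any three compatible balls meet. Let $B(a_i,r_i)$, $1\leq i\leq 4$, be an arbitrary compatible family, and put $e(z)=\max_i\{d(a_i,z)-r_i\}$. Suppose that $e(w)=\theta>0$. We will find $z$ with $e(z)\leq(1-\lambda/8)\theta$. It then follows that $\inf e\leq 0$, and Theorem~\ref{thm:MP} applies.

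Put $\eta=\lambda\theta/8$, $\rho=\theta/2$, $t_i=r_i+\theta-\eta$ and $B_i=B(a_i,t_i)$, and note that $t_i-\eta\geq t_i-\rho\geq r_i$. For $j=2,3,4$ the balls $B_1$, $B_j$ and $B(w,\eta)$ are compatible, so they have a common point $p_j$.

Let $k\in\{3,4\}$. As $d(p_2,p_k)\leq 2\eta$ and $p_2,p_k\in B_1$, there is a point
\[
y_k\in B(p_2,\eta)\cap B(p_k,\eta)\cap B(a_1,t_1-\eta).
\]
The ball $B(y_k,\eta)$ lies in $B_1$ and meets both $B_2$ and $B_k$, so there is $q_k\in B(y_k,\eta)\cap B_2\cap B_k$. Thus $q_k\in B_1\cap B_2\cap B_k$ and $d(q_k,p_2)\leq 2\eta$.

We now have $d(q_3,q_4)\leq 4\eta=\lambda\rho$. The four balls
\[
B(q_3,\rho),\qquad B(q_4,\rho),\qquad B(a_1,t_1-\rho),\qquad B(a_2,t_2-\rho)
\]
are compatible and of the special form in the hypothesis, so they have a common point $y$. The ball $B(y,\rho)$ lies in $B_1\cap B_2$, and it meets $B_3$ and $B_4$ because it contains $q_3$ and $q_4$. Hence there is $z\in B(y,\rho)\cap B_3\cap B_4$, and $e(z)\leq\theta-\eta$, as required.
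\end{pf}

\begin{cor}
A complete diameter diversity is finitely hyperconvex if and only if it is $(2,1,1)$-hyperconvex.
\end{cor}
\begin{pf}
Given four balls as in Theorem~\ref{thm:metric} with $\lambda=1$, the diversity balls $B(\{x_1,x_2\},r_1)$, $B(\{x_3\},r_3)$ and $B(\{x_4\},r_4)$ are compatible and have the same intersection. So $(2,1,1)$-hyperconvexity implies finite hyperconvexity. The converse is immediate.
\end{pf}

By Example 2, no such bound on the sizes of the centres is possible for diversities in general.

\end{document}
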